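\documentclass[12pt]{amsart}
\usepackage{a4,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\g{{\mathfrak g}}
\def\GC{G^{\C}}
\def\one{{\mathbf 1}}
\def\Lev{{\mathcal L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A converse to the complexification theorem]{Taut, Stein manifolds with a proper action and a converse to Heinzner's complexification theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a non compact, connected real form of a complex Lie group. We construct a taut, Stein manifold of dimension $\dim G+2$ with a free and proper $G$-action, whose universal globalization is Hausdorff and has only constant holomorphic functions. It follows that Heinzner's complexification theorem holds for a connected Lie group if and only if the group is compact. For $G=\R$ the example has the least possible dimension.
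\end{abstract}

\maketitle

\section{Introduction}

Consider a connected Lie group $G$ which is a closed real form of a connected complex Lie group $\GC$. An action of $G$ by biholomorphisms on a complex manifold $X$ determines a local action of $\GC$. A \emph{universal globalization} of this local action is a possibly non-Hausdorff $\GC$-manifold $X^*$, containing $X$ as a $G$-invariant domain with $\GC\cdot X=X^*$, to which every equivariant holomorphic map from $X$ into a $\GC$-manifold extends.

If $G$ is compact and $X$ is Stein, then $X^*$ exists and is Stein. This is the complexification theorem of P.~Heinzner (\cite{Hei}), which gives access to the invariant theory of $\GC$ for every Stein $G$-manifold. Extensions to non compact groups have been sought in a series of papers. For a class of groups including $\R$, Heinzner and A.~Iannuzzi proved that $X^*$ exists whenever $X$ is Stein (\cite{HeIa}). For $G=\R$ it is Hausdorff if $X$ is also taut or admits the Bergman metric (\cite{Ian}, \cite{IST}). The Steinness of $X^*$ was related to the Serre problem in \cite{CIT}. Building on work of C.~Miebach and K.~Oeljeklaus (\cite{MiOe}), Iannuzzi and S.~Trapani showed that $X^*$ is Stein for every taut, Stein surface with a proper $\R$-action, and they recorded the general question as open (\cite{IaTr}).

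Here we answer the Steinness question for all groups at once. The answer is negative even for free and proper actions on taut manifolds (Thm.~\ref{MAIN}).

\begin{theorem*}
Assume that $G$ is non compact. Then $G$ acts freely and properly on a connected, taut, Stein manifold $X$ of dimension $\dim G+2$ such that $X^*$ is a holomorphic principal $\GC$-bundle over a Hausdorff complex surface and every holomorphic function on $X^*$ is constant.
\end{theorem*}

Thus every equivariant holomorphic map from $X$ to a Stein $\GC$-space is constant. The theorem covers, for instance, $SL(n,\R)$ and $SO_0(n,1)$ for $n\ge2$, the Euclidean motion groups and all non trivial simply connected solvable groups. It yields the following converse to Heinzner's theorem (Thm.~\ref{CONVERSE}).

\begin{theorem*}
Let $G$ be any connected Lie group and $\GC$ its universal complexification. Every Stein $G$-manifold admits an equivariant open embedding into a Stein $\GC$-space if and only if $G$ is compact.
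\end{theorem*}

For $G=\R$ we see that the result of \cite{IaTr} fails in every dimension larger than two. We also obtain a bundle over $\C^*$ with taut, Stein fiber on which all holomorphic functions come from the base (Cor.~\ref{FLOWS}).

The closest earlier examples are the counterexamples to the Serre problem of G.~C\oe ur\'e and J.-J.~Loeb (\cite{CoLo}). These are suspensions over $\C^*$, so they carry a $\C$-action, and D.~Zaffran proved that such bundles become Stein over thin annuli (\cite{Zaf}). From this one can already extract a Stein $\R$-manifold with non-Stein globalization. That globalization is still an open subset of a Stein space (\cite{Pre}), and the action passes to another group only through a homomorphism onto $\R$. In particular it gives no information on semisimple groups.

Our construction uses no structure theory of $G$. We build a surface $B$ containing a sequence of bordered Riemann surfaces whose boundaries stay in a compact set, while some of their interior points leave every compact set. This way of violating holomorphic convexity goes back to J.~E.~Forn\ae ss (\cite{For}). Up to a double covering, $X$ is a thin invariant tube in a principal $\GC$-bundle over $B$. The tube is tilted so that, along a loop in one of the bordered surfaces, a holomorphic hull is forced to move in a prescribed direction of $G$. If $G$ is non compact, a compact hull cannot do this indefinitely. Therefore the obstruction in $B$ does not lift to the tube.

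The sections are arranged as follows. Section 2 contains general facts on globalizations, hulls and tautness. The tilted tubes and their hulls are studied in Section 3. In Section 4 we construct the principal bundle, and in Section 5 a Stein invariant domain in it. In Section 6 tautness is achieved by a branched covering. Section 7 contains the applications.

\section{Preliminaries}

The unit disc is denoted by $\Delta$ and the Levi form of a function $u$ by $\Lev u$. Except in Theorem \ref{CONVERSE}, $G$ is a closed, connected subgroup of dimension $d\ge1$ of a connected complex Lie group $\GC$ with Lie algebra $\g^\C=\g\oplus i\g$. The neutral element is $\one$. We begin with the orbit-connectedness criterion of \cite{CIT}.

\begin{lem}\label{UNIV}
Let $X$ be a $G$-invariant domain in a $\GC$-manifold $P$. Assume that $\Sigma_p=\{g\in\GC: g\cdot p\in X\}$ is non empty and connected for all $p\in P$. Then every $G$-equivariant holomorphic map $f$ from $X$ to a $\GC$-space extends $\GC$-equivariantly to $P$. In particular $P=X^*$.
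\end{lem}

\begin{proof}
The holomorphic map $g\mapsto g^{-1}\cdot f(g\cdot p)$ on $\Sigma_p$ is constant on the cosets $Gg$, which are totally real of maximal dimension. So it is constant, and its value defines the extension at $p$.
\end{proof}

We use two classical criteria for a complex manifold $X$ to be Stein. It suffices that $X$ has a continuous, strictly plurisubharmonic exhaustion (\cite{Nar}). It also suffices that $X$ has a continuous plurisubharmonic function $E$ such that all the sets $\{E<R\}$ are Stein. Indeed each of them is then Runge in the larger ones (\cite{Nar}), and \cite{Ste} applies.

\begin{lem}\label{LOCMAX}
Let $L$ be a compact subset of a Stein manifold, $\widehat L$ its holomorphic hull and $p\in\widehat L\setminus L$. If $u$ is smooth and strictly plurisubharmonic near $p$, then $u|_{\widehat L}$ does not have a local maximum at $p$.
\end{lem}

\begin{proof}
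Choose global holomorphic functions $z$ which are local coordinates centered at $p$. There are a polynomial $Q$ with $Q(0)=0$ and $c>0$ such that $u\ge u(p)+\re Q(z)+c|z|^2$ near $p$. If $p$ were a local maximum, then $|e^{Q(z)}|$ would have a strict local maximum on $\widehat L$ at $p$. This contradicts Rossi's local maximum modulus principle (\cite{Ros}).
\end{proof}

Recall that $M$ is taut if each sequence in $Hol(\Delta,M)$ has a subsequence that converges locally uniformly or diverges compactly. We use the word for disconnected manifolds too. Products and disjoint unions of taut manifolds are taut. In the next lemma, (i) is due to N.~Sibony and (ii) is a variant of Corollary 2.3 in \cite{IaTr}.

\begin{lem}\label{TAUT}
Let $M$ be a complex manifold.
\begin{itemize}
\item[(i)] Let $v<0$ be smooth and strictly plurisubharmonic on $M$, with $\{v\le-c\}$ compact for all $c>0$. Then $M$ is taut.
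\item[(ii)] Let $M$ be taut and let $\rho$ be continuous and plurisubharmonic on an open set $O\subset M$. If the closure in $M$ of $U=\{p\in O:\rho(p)<1\}$ lies in $O$, then $U$ is taut.
\item[(iii)] Let $h:M\to\R$ be bounded and continuous, and assume that the family $\{h\circ f:f\in Hol(\Delta,M)\}$ is equicontinuous. If $\{h>a\}$ and $\{h<a'\}$ are taut for some $a<a'$, then $M$ is taut.
\end{itemize}
\end{lem}

\begin{proof}
(i) By \cite{Sib}, a manifold with a bounded, smooth, strictly plurisubharmonic function is hyperbolic. Then by \cite{Aba} every sequence in $Hol(\Delta,M)$ has a subsequence converging locally uniformly to a continuous map $f$ into the one point compactification $M\cup\{\infty\}$. Put $v(\infty)=0$. Then $v\circ f\le0$ is subharmonic, so it is negative everywhere or identically zero. This is the required alternative.

(ii) A sequence in $Hol(\Delta,U)$ which is not compactly divergent has a subsequence converging in $M$ to a map $f:\Delta\to\overline U$ whose image meets $U$. The maximum principle gives $\rho\circ f<1$.

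(iii) Given $f_k\in Hol(\Delta,M)$, we may assume that $h\circ f_k$ converges locally uniformly. Let $\eta=(a'-a)/3$. Cover $\Delta$ by countably many discs $D$ such that either $f_k(D)\subset\{h\ge a+\eta\}$ for all large $k$, or $f_k(D)\subset\{h\le a'-\eta\}$ for all large $k$. These two sets are closed in $M$ and lie in taut open subsets. So on each $D$ a diagonal subsequence converges or diverges compactly in $M$. Overlapping discs have the same behavior, and $\Delta$ is connected.
\end{proof}

\section{Tilted invariant tubes}

Fix a scalar product on $\g$. It defines complete, left invariant metrics on $G$ and $\GC$. All derivatives on $\GC$ are measured by means of left invariant vector fields.

Let $\kappa$ be a smooth, compactly supported probability density for the left Haar measure of $\GC$ and set
$$\ell(g)=\int_{\GC}\dist(\one,ga)\,\kappa(a)\,da .$$
This is a smooth, non negative exhaustion of $\GC$. Its derivatives are given by the same integral, with $\kappa$ replaced by compactly supported functions of mean zero. Since $|\dist(\one,ga)-\dist(\one,g)|\le\dist(\one,a)$, the first and second derivatives of $\ell$ are bounded.

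For small $r>0$ the map $(\gamma,Y)\mapsto\gamma\exp(iY)$ is a diffeomorphism from $G\times\{Y\in\g:|Y|<2r\}$ onto an open subset of $\GC$. We regard $\gamma$ and $Y$ as maps on this subset. Then $\gamma$ is $G$-equivariant and $Y$ is $G$-invariant. Let $\Omega=\{|Y|<r\}$. Along $G$ the components of $\partial Y$ form a basis of $(1,0)$-forms. By shrinking $r$ we may assume that this holds on $\overline\Omega$ and that $|Y|^2$ is strictly plurisubharmonic there. By invariance there is a constant $C$ with
\begin{equation}\label{LEVIY}
|\Lev Y|\le C\,|\partial Y|^2\qquad\text{on }\overline\Omega .
\end{equation}
Hyperbolicity of such tubes was studied in \cite{Wi1}. For what we need, the device of \cite{DiFo} suffices.

\begin{lem}\label{OMEGA}
The domain $\Omega$ is taut.
\end{lem}

\begin{proof}
Put $\sigma=r^2-|Y|^2$ and $u=-\frac12\log\sigma+a\ell$, with $a>0$. Then $u$ exhausts $\Omega$ and
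$$\Lev u-|\partial u|^2\ \ge\ \frac{\Lev|Y|^2}{2\sigma}+a\Lev\ell-2a^2|\partial\ell|^2 .$$
For small $a$ this is positive definite. So Lemma \ref{TAUT}(i) applies to $-e^{-u}$.
\end{proof}

Next we fix a planar domain with $d$ holes. On $\C\setminus\{1,\dots,d\}$ define
$$x_0=\frac{\zeta}{e^4(d+1)},\qquad x_j=\frac1{e^5(\zeta-j)}\quad(1\le j\le d),\qquad h=\max_{0\le j\le d}\log|x_j| .$$
The sets $\{\log|x_j|\ge-4\}$ are pairwise disjoint. For $t\ge-4$ the domain $A_t=\{h<t\}$ is a disc from which $d$ disjoint closed discs, centered at $1,\dots,d$, have been removed. Put $A=A_1$. It has $d+1$ disjoint collars
$$C_j=\{-4<\log|x_j|<1\},$$
and on $C_j$ the function $x_j$ is a coordinate with $h=\log|x_j|$.

Choose a basis $\xi_1,\dots,\xi_d$ of $\g$ so short that every point of $\g$ has distance less than $1/2$ from the lattice $\Lambda=2\pi(\Z\xi_1+\dots+\Z\xi_d)$. Let
$$\mu(\zeta)=\sum_{j=1}^d\log|\zeta-j|\,\xi_j,\qquad \omega=i\sum_{j=1}^d\frac{d\zeta}{\zeta-j}\,\xi_j .$$
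Then $d\mu=\im\omega$, and the group of periods of $\omega$ on each $A_t$ is $\Lambda$. For $\varepsilon>0$ and $(g,\zeta)\in\Omega\times\overline A$ define
$$V=Y(g)-\varepsilon\mu(\zeta),\qquad \rho=\varepsilon^{-3}|V|^2+\tfrac1{16}|x_0|^2,$$
and set
$$W=\{(g,\zeta)\in\Omega\times\overline A:|V|\le2\varepsilon^{3/2}\},\qquad T=\{(g,\zeta)\in\Omega\times A:\rho<1\}.$$
These objects are invariant under left multiplication by $G$. Note that $T\subset W$ and that $|x_0|^2/16<1/2$ on $\overline A$. For small $\varepsilon$ the set $W$ is closed in $\GC\times\overline A$ and compact modulo $G$.

\begin{lem}\label{TUBE}
For all small $\varepsilon$, the function $\rho$ is strictly plurisubharmonic at every point of $W$ and $T$ is Stein.
\end{lem}

\begin{proof}
Since $\mu$ is harmonic, \eqref{LEVIY} gives on $W$
$$\Lev|V|^2=2|\partial V|^2+2\langle V,\Lev Y\rangle\ \ge\ 2|\partial V|^2-8C\varepsilon^{3/2}\big(|\partial V|^2+\varepsilon^2|\partial\mu|^2\big).$$
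So for small $\varepsilon$
$$\Lev\rho\ \ge\ \varepsilon^{-3}|\partial V|^2+\tfrac1{16}|\partial x_0|^2-8C\varepsilon^{1/2}|\partial\mu|^2\ \ge\ \varepsilon^{-3}|\partial V|^2+\tfrac1{32}|\partial x_0|^2 .$$
This is positive definite, and uniformly so by invariance. For large $K$ the function $\ell+K\rho-\log(1-\rho)-\log(1-h)$ is then a continuous, strictly plurisubharmonic exhaustion of $T$.
\end{proof}

The hull of $\{h=-2\}$ in $A$ is $\{h\le-2\}$. The next proposition shows that hulls in $T$ behave differently. It is the only step which uses non compactness.

\begin{pro}\label{HULL}
Let $G$ be non compact and $\varepsilon$ sufficiently small. If $L\subset T\cap\{h=-2\}$ is compact, then $h>-3$ on the holomorphic hull $\widehat L$ of $L$ in $T$.
\end{pro}

\begin{proof}
Otherwise there are $\varepsilon_k\to0$ and compact sets $L_k\subset\{h=-2\}$ in the corresponding tubes such that the compact sets $Q_k=\widehat L_k\cap\{h\le-3\}$ are non empty. As $G$ is non compact, there is $q_k\in G$ at distance at least $1$ from $\gamma(Q_k)$. Choose $p_k\in Q_k$ with $\gamma(p_k)$ as near as possible to $q_k$. After a left translation, $\gamma(p_k)=\one$. Let $\sigma_k$ be a minimizing, unit speed geodesic of $G$ from $\one$ to $q_k$. We may assume that $\sigma_k'(0)\to\xi\in\g$. We shall find a point of $\gamma(Q_k)$ which is nearer to $q_k$ than $\one$ is.

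Rescale the hulls by setting
$$Z_k=\{(z,\zeta)\in\g^\C\times A_{-2}:(\exp\varepsilon_kz,\zeta)\in\widehat L_k\}.$$
After passing to a subsequence, these closed sets converge to a closed subset $Z$ of $\g^\C\times A_{-2}$. That is, each point of $Z$ is the limit of a sequence of points taken from the $Z_k$, and every cluster point of such a sequence lies in $Z$. Locally uniformly in $z$ one has
\begin{equation}\label{EXP}
\gamma(\exp\varepsilon z)=\exp\big(\varepsilon\re z+O(\varepsilon^2)\big),\qquad Y(\exp\varepsilon z)=\varepsilon\im z+O(\varepsilon^2).
\end{equation}
Since $|Y/\varepsilon-\mu|<\varepsilon^{1/2}$ on $T$, it follows that
$$Z\subset\{\im z=\mu(\zeta)\}.$$
Moreover $Z$ is non empty. Indeed $p_k=(\exp iY_k,\zeta_k)$ gives the point $(iY_k/\varepsilon_k,\zeta_k)$ of $Z_k$, and these points stay in a compact subset of $\g^\C\times A_{-2}$.

\smallskip\noindent
{\it Claim.} If $(z_0,\zeta_0)\in Z$ and $\alpha$ is a path in $A_{-2}$ from $\zeta_0$ to $\zeta'$, then $(z_0+\int_\alpha\omega,\zeta')\in Z$.

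\smallskip\noindent
{\it Proof of Claim.} By subdividing the path we may assume that it lies in the open disc of radius $s$ about $\zeta_0$, and that the closed disc $D$ of radius $3s$ about $\zeta_0$ lies in $A_{-2}$. Near $\g^\C\times D$ use the holomorphic coordinates $(v,\zeta)$, where $v=z-z_0-\int_{\zeta_0}^\zeta\omega$. Then $v$ is real on $Z$, and we must show that $(0,\zeta')\in Z$.

If not, $Z$ misses $\{|v|\le\eta\}\times\{\zeta'\}$ for some $\eta>0$. Put $\Pi=\{|v|\le\eta\}\times D$ and
$$u=-\log|\zeta-\zeta'|-M\re(v_1^2+\dots+v_d^2)+\delta\,(|v|^2+|\zeta|^2),$$
where $v_1,\dots,v_d$ are the components of $v$ in an orthonormal basis of $\g$. For $\delta>0$ this function is strictly plurisubharmonic off $\{\zeta=\zeta'\}$. If $\delta=0$ and $M$ is large, then $u\le-\log2s$ on $Z\cap\partial\Pi$, while $u(0,\zeta_0)>-\log s$. So for small $\delta>0$ the value $u(0,\zeta_0)$ exceeds the supremum of $u$ on $Z\cap\partial\Pi$.

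Consequently, for large $k$ the set $Z_k\cap\Pi$ misses $\{\zeta=\zeta'\}$ and the maximum of $u$ on it is attained in the interior of $\Pi$. The rescaling is biholomorphic near $\Pi$, and $h<-2$ there. This contradicts Lemma \ref{LOCMAX} and proves the claim.

\smallskip
Fix $\zeta'\in A_{-3}$. By the claim, the fiber of $Z$ over $\zeta'$ is non empty and invariant under $\Lambda$. So it contains a point $z'$ with $|\re z'-\xi|<1/2$. Approximate $(z',\zeta')$ by points of $Z_k$, and let $p_k'$ be the corresponding points of $\widehat L_k$. For large $k$ they belong to $Q_k$, and by \eqref{EXP}
$$\dist\big(\gamma(p_k'),\sigma_k(\varepsilon_k)\big)=\varepsilon_k|\re z'-\xi|+o(\varepsilon_k)<\varepsilon_k .$$
Since $\dist(\sigma_k(\varepsilon_k),q_k)=\dist(\one,q_k)-\varepsilon_k$, we get $\dist(\gamma(p_k'),q_k)<\dist(\one,q_k)$. This contradicts the choice of $p_k$.
\end{proof}

From now on $G$ is non compact, and $\varepsilon$ is fixed so that Lemma \ref{TUBE} and Proposition \ref{HULL} hold.

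\begin{cor}\label{PSI}
For every compact $L\subset T$ there is a smooth plurisubharmonic function $\psi$ on $T$ with $\psi\le-1$ on $L\cap\{h=-2\}$ and $\psi\ge1$ on $L\cap\{h\le-3\}$.
\end{cor}

\begin{proof}
The hull of the first set misses the second. So there are finitely many $f_i\in\mathcal O(T)$ such that $\max_i|f_i|$ is less than $1$ on the first set and larger than $1$ on the second. Take $\psi=\sum_i|f_i|^{2m}-2$ with $m$ large.
\end{proof}

We also need to twist the tube slightly over the collar $C_0$. For $\tau=(c,\theta)\in\GC\times S^1$ put $\tau(g,\zeta)=(gc,\theta\zeta)$. This map commutes with left multiplication and preserves $|x_0|$. Choose a smooth function $\chi:\C\to[0,1]$ which is $0$ where $\log|x_0|\le-2$ and $1$ where $\log|x_0|\ge-1$. For $\tau$ near the identity define, in a neighborhood of $W$,
$$\rho_\tau=(1-\chi)\rho+\chi\,(\rho\circ\tau),\qquad \ell_\tau=(1-\chi)\ell+\chi\,(\ell\circ\tau),$$
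and let $T_\tau=\{(g,\zeta)\in W:\zeta\in A,\ \rho_\tau<1\}$.

\begin{lem}\label{TWIST}
There are an open neighborhood $\mathcal U$ of the identity in $\GC\times S^1$ and $K>0$ such that for all $\tau\in\mathcal U$
\begin{itemize}
\item[(i)] $\rho_\tau$ and $\ell_\tau+K\rho_\tau$ are strictly plurisubharmonic on $W$,
\item[(ii)] the closure of $T_\tau$ in $\GC\times A$ lies in the interior of $W$,
\item[(iii)] the fibers of $T_\tau\to A$ are non empty and connected,
\item[(iv)] $T_\tau=T$ where $\log|x_0|\le-2$, and $T_\tau=\tau^{-1}(T)$ where $\log|x_0|\ge-1$.
\end{itemize}
\end{lem}

\begin{proof}
The function $\rho_\tau$ is $G$-invariant and $W$ is compact modulo $G$. So $\rho_\tau\to\rho$ uniformly on $W$, with two derivatives, as $\tau$ tends to the identity. The difference $\ell\circ\tau-\ell$ and the first two derivatives of $\ell\circ\tau$ are uniformly bounded. Hence so are the first two derivatives of $\ell_\tau$, and (i) follows.

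For $\tau$ near the identity, $\rho_\tau$ is larger than $2$ where $|V|=2\varepsilon^{3/2}$, smaller than $1$ where $V=0$, and convex as a function of $Y$. This gives (ii) and (iii). Finally $\tau^{-1}(T)\subset W$ over $\{\log|x_0|\ge-1\}$, which gives (iv).
\end{proof}

\section{A principal bundle without holomorphic functions}

For $n\ge1$ let $w_n=2^{-n}$ and $D_n=\{w\in\C:|w-w_n|<w_n/4\}$. These discs have disjoint closures. Consider the subharmonic function
$$b(w)=\sum_{n\ge1}4^{-n}\log\Big|1-\frac w{w_n}\Big| .$$
It vanishes at $0$ and is harmonic off $\{0,w_1,w_2,\dots\}$, and $e^b$ is continuous on $\C^*$.

\begin{lem}\label{B}
The function $b$ has the following properties.
\begin{itemize}
\item[(i)] The open set $\{b<1\}$ is bounded and connected.
\item[(ii)] Outside $\bigcup D_n$ one has $b>-1/2$, and $b(w)\to0$ as $w\to0$ outside $\bigcup D_n$.
\item[(iii)] There are $t_n\in(-1/2,0]$ with $t_n\to0$ and $b\ge t_n$ on $\partial D_n$, and biholomorphisms $\varphi_n$ from $\{w\in D_n:b(w)<t_n\}$ onto the disc of radius $e^{4^nt_n}$ about $0$, such that $\log|\varphi_n|=4^nb$.
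\end{itemize}
\end{lem}

\begin{proof}
(i) For $|w|\ge1$ one has $b\ge\frac13\log|w|$, and on $[0,1]$ one has $b\le\sum n4^{-n}\log2<1$. On a component of $\{b<1\}$ not containing $[0,1]$ the function $b$ would be harmonic with boundary values $1$, which is impossible.

(ii) Outside $\bigcup D_n$ the $n$-th term is at least $-4^{-n}\log4$, and $\frac13\log4<\frac12$. Each term tends to $0$ as $w\to0$. The limit follows from Fatou's lemma and upper semicontinuity.

(iii) Put $t_n=\min\{0,\min_{\partial D_n}b\}$. Near $\overline D_n$ one has $4^nb=\log|\varphi_n|$, where $\varphi_n$ is holomorphic and its only zero is a simple zero at $w_n$. Now apply (ii) and Rouch\'e's theorem.
\end{proof}

It follows that
$$N=\{(x,w)\in\C^2:\ -4<\log|x|<1,\ \ b(w)<\log|x|\}$$
is a bounded, connected, pseudoconvex domain. Its open subset
$$N^n=\{(x,w)\in N:\ w\in D_n,\ \log|x|<t_n\}$$
is parametrized biholomorphically by
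\begin{equation}\label{PARAM}
\{-4<\log|x|<t_n\}\times\Delta\to N^n,\qquad(x,\nu)\mapsto\big(x,\varphi_n^{-1}(\nu x^{4^n})\big).
\end{equation}
The sets $N^n$ are disjoint and cover $N\cap\{\log|x|<-1/2\}$.

Let $N_0,\dots,N_d$ be copies of $N$ and let $B_1,B_2,\dots$ be copies of $A_{-1/2}\times\Delta$. Choose a countable, dense subset $\mathcal U'$ of $\mathcal U$ containing the identity. Choose a sequence $\tau_n=(c_n,\theta_n)$ in $\mathcal U'$ which takes each value of $\mathcal U'$ infinitely often. We glue the manifolds $\GC\times B_n$ to the manifolds $\GC\times N_j$. A point $(g,\zeta,\nu)\in\GC\times B_n$ with $\zeta\in C_j$ is identified with
\begin{equation}\label{GLUE}
\begin{aligned}
\big(g,\ x_j(\zeta),\ \varphi_n^{-1}(\nu\,x_j(\zeta)^{4^n})\big)&\in\GC\times N_j&&\text{if }j\ge1,\\
\big(gc_n,\ \theta_nx_0(\zeta),\ \varphi_n^{-1}(\nu\,x_0(\zeta)^{4^n})\big)&\in\GC\times N_0&&\text{if }j=0 .
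\end{aligned}
\end{equation}
The result is a holomorphic principal $\GC$-bundle $P\to B$, with $\GC$ acting on the left, over a connected surface $B$.

The functions $h$ on $B_n$ and $\log|x|$ on $N_j$ define a bounded, continuous function $h$ on $B$. One has
$$\{h<-1/2\}=\bigsqcup_nB_n,\qquad\{h>-4\}=\bigsqcup_jN_j .$$
Two points with the same value of $h$ lie in one of these Hausdorff open sets. Hence $B$ is Hausdorff. On $N_j$ we shall also use the coordinates $(\zeta,w)$, where $\zeta\in C_j$ and $x=x_j(\zeta)$. Then \eqref{GLUE} acts on $(g,\zeta)$ as the identity if $j\ge1$ and as $\tau_n$ if $j=0$.

\begin{pro}\label{NOFUN}
Every holomorphic function on $P$ is constant.
\end{pro}

\begin{proof}
Let $f\in\mathcal O(P)$ and denote by $f_j(g,\zeta,w)$ its restriction to $\GC\times N_j$. Let $\Gamma_j\subset C_j$ be the oriented boundary circles of $A_{1/2}$. Choose $s>0$ such that $b(w)<1/2$ for $|w|<s$. Fix $g\in\GC$ and $a\in\C\setminus\overline A_{1/2}$. For $\tau\in\mathcal U'$ the function
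$$I_\tau(w)=\int_{\Gamma_0}\frac{f_0(\tau(g,\zeta),w)}{\zeta-a}\,d\zeta+\sum_{j=1}^d\int_{\Gamma_j}\frac{f_j(g,\zeta,w)}{\zeta-a}\,d\zeta$$
is holomorphic for $|w|<s$.

Since $b(w_n)=-\infty$, the whole annulus $C_j\times\{w_n\}$ lies in $N_j$. So the function $\zeta\mapsto f(g,\zeta,0)$, taken in the chart $\GC\times B_n$, extends holomorphically to $A$. The extension equals $f_0(\tau_n(g,\zeta),w_n)$ on $C_0$ and $f_j(g,\zeta,w_n)$ on $C_j$, for $j\ge1$. By Cauchy's theorem $I_{\tau_n}(w_n)=0$ whenever $w_n<s$. Each $\tau\in\mathcal U'$ occurs infinitely often and $w_n\to0$. Thus $I_\tau\equiv0$.

Subtracting the equation for the identity element, we find that the Cauchy integral over $\Gamma_0$ of
$$\zeta\mapsto f_0(\tau(g,\zeta),w)-f_0(g,\zeta,w)$$
vanishes for $a$ outside $\Gamma_0$ and for $a$ near $1$. So it vanishes on both sides of $\Gamma_0$, and the above difference is zero on $\Gamma_0$. By density this holds for all $\tau\in\mathcal U$. Hence the derivatives of $f_0$ with respect to $g$ and $\zeta$ vanish on $\GC\times\Gamma_0\times\{|w|<s\}$, and therefore identically. That is, $f_0=F(w)$ with $F$ holomorphic on $\{b<1\}$.

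The extensions to $A$ considered above are then constant, so $f_1(g,\zeta,w_n)=F(w_n)$ for all $n$. By the identity theorem $f_1=F(w)$. The same theorem now gives, on all of $\GC\times B_1$,
$$F\big(\varphi_1^{-1}(\nu\,x_0(\zeta)^4)\big)=f(g,\zeta,\nu)=F\big(\varphi_1^{-1}(\nu\,x_1(\zeta)^4)\big).$$
At $\zeta=0$ one has $x_0=0$ and $x_1\ne0$. Letting $\nu$ vary we see that $F$ is constant. Since $P$ is connected, $f$ is constant.
\end{proof}

\section{A Stein invariant domain}

Define a $G$-invariant open subset $X_0$ of $P$ by the conditions
$$(g,\zeta)\in T_{\tau_n}\ \text{ over }B_n,\qquad(g,\zeta)\in T\ \text{ over }N_j\cap\{h>-1\}.$$
By Lemma \ref{TWIST} these conditions agree on the overlaps, and the fibers of $X_0\to B$ are non empty and connected. In the same way the functions $\rho_{\tau_n}$ and $\rho$ patch to a smooth function $\tilde\rho$ on $X_0$, and $\ell_{\tau_n}$ and $\ell$ patch to $\tilde\ell$. The function
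$$E=\tilde\ell+K\tilde\rho-\log(1-\tilde\rho)$$
is non negative and plurisubharmonic on $X_0$. Its restriction to the preimage of any compact subset of $B$ is proper.

\begin{pro}\label{STEIN}
The manifold $X_0$ is Stein.
\end{pro}

\begin{proof}
It is enough to show that $X_R=\{E<R\}$ is Stein for every $R>0$. The set
$$L=\{(g,\zeta)\in T:\ h\le-2,\ \ \ell+K\rho-\log(1-\rho)\le R\}$$
is compact. Let $\psi$ be associated to $L$ by Corollary \ref{PSI}. There is no twisting where $h\le-2$. So $(g,\zeta)\in L$ for every point $(g,\zeta,\nu)$ of $X_R$ over $B_n\cap\{h\le-2\}$.

The function
$$\vartheta(x,w)=-\log\dist\big((x,w),\partial N\big)+|x|^2+|w|^2$$
is a continuous, strictly plurisubharmonic exhaustion of $N$. We regard it as a function on $\bigsqcup N_j\subset B$. Near the compact closure in $\C^2$ of $N^n\cap\{-3\le\log|x|\le-2\}$, the pair $(x,\nu)$ of \eqref{PARAM} is a holomorphic coordinate system in which $N$ is given by $|\nu|<1$. Hence there are constants $M_n\ge n$ such that
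$$\big|\vartheta+\log(1-|\nu|^2)\big|<M_n\qquad\text{on }B_n\cap\{-3\le h\le-2\}.$$
Over $B_n\cap\{h\le-2\}$ put $u_n=M_n\psi(g,\zeta)-\log(1-|\nu|^2)$. On $X_R$ one has $u_n<\vartheta$ where $h=-2$, and $u_n>\vartheta$ where $h=-3$. Therefore
$$\Phi=\begin{cases}
\vartheta&\text{over }\{h\ge-2\},\\
\max\{\vartheta,u_n\}&\text{over }B_n\cap\{-3\le h\le-2\},\\
u_n&\text{over }B_n\cap\{h\le-3\}
\end{cases}$$
is a continuous plurisubharmonic function on $X_R$, bounded from below. In every chart $\tilde\rho$ is a strictly plurisubharmonic function of $(g,\zeta)$, while $\vartheta$ and $u_n$ supply positivity in the remaining variable. So
$$\Psi=\Phi+\tilde\rho+\frac1{R-E}$$
is strictly plurisubharmonic.

It remains to check that $\Psi$ is an exhaustion. On a sublevel set of $\Psi$ one has $E\le R'<R$ and $\Phi\le c$, for suitable $R'$ and $c$. Its points with $h\ge-3$ lie over the compact subset $\{\vartheta\le c\}$ of $\bigsqcup N_j$. Its points over $B_n\cap\{h\le-3\}$ satisfy $n-\log(1-|\nu|^2)\le c$. So they lie over compact subsets of finitely many $B_n$. Thus the sublevel set lies over a compact subset of $B$, and $E\le R'$ shows that it is relatively compact in $X_R$.
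\end{proof}

\section{A taut double covering}

The domain $N$ is not taut, since the annuli $\{w=w_n\}$ converge to an annulus which is only partly contained in $N$. We remove such sequences by branching.

For each $n$ choose a non empty, finite subset $J_n$ of even cardinality which is $1/n$-dense in the annulus $\{-1/2<\log|x|<t_n\}$. Choose a compact, simple arc $I_n$ in this annulus containing $J_n$. The polynomial $p_n(x)=\prod_{a\in J_n}(x-a)$ has a holomorphic square root on $\C\setminus I_n$.

The sets $\{(x,w)\in N^n:x\in I_n\}$ are closed in $N$, because $b\ge t_n$ on $\partial D_n$. They form a locally finite family, because they accumulate only on $\{w=0,\ |x|\le1\}$, which misses $N$. Let $S$ be the union of their copies in $N_0,\dots,N_d$. It is a closed subset of $B$ contained in $\{h>-1/2\}$. Glue $(B\setminus S)\times\{\pm1\}$ to the manifolds
$$\{(x,w,y)\in N_j^n\times\C:\ y^2=p_n(x)\}$$
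by means of $y=\pm\sqrt{p_n(x)}$. This gives a smooth, connected, Hausdorff surface $\tilde B$ and a finite map $\tilde B\to B$ of degree two, which is a trivial covering over $\{h<-1/2\}$.

\begin{lem}\label{NECK}
The preimage $\tilde N_j^+$ in $\tilde B$ of $N_j^+=N_j\cap\{h>-1\}$ is taut.
\end{lem}

\begin{proof}
Let $f_k:\Delta\to\tilde N_j^+$ be a sequence of holomorphic maps which is not compactly divergent. Let $(x^{(k)},w^{(k)})$ be their projections to the bounded set $N_j^+$. After passing to a subsequence, these converge to a holomorphic map $(x,w):\Delta\to\C^2$ which sends some $\lambda_0\in\Delta$ into $N_j^+$. We show that its whole image lies in $N_j^+$. The maximum principle gives $-1<\log|x|<1$.

Suppose first that $w\not\equiv0$. Since $e^b$ is continuous on $\C^*$, one has $b\circ w-\log|x|\le0$ off the zeros of $w$. By the submean inequality this holds everywhere. The inequality is strict at $\lambda_0$, hence on $\Delta$.

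Suppose now that $w\equiv0$. Then $|x(\lambda_0)|>1$, and we must prove that $|x|>1$ on $\Delta$. If this fails, $x$ is non constant and therefore open. So there are $t>0$ and a disc $D\Subset\Delta$ such that, near $\overline D$, the function $x$ is injective and $-1/2<\log|x|<-t$. For large $k$ the same holds for $x^{(k)}$ on $D$, and $x^{(k)}(D)$ contains a fixed disc.

On $D$ we have $b\circ w^{(k)}<-t$ and $w^{(k)}\to0$ uniformly. By Lemma \ref{B}(ii), for large $k$ the connected set $w^{(k)}(D)$ lies in one disc $D_{n_k}$, and $n_k\to\infty$. Hence for large $k$ the set $f_k(D)$ lies over $N_j^{n_k}$ and $x^{(k)}(D)$ meets $J_{n_k}$. Then $(y\circ f_k)^2=p_{n_k}\circ x^{(k)}$ has a simple zero, which is absurd.

Thus the projections converge in $Hol(\Delta,N_j^+)$. The manifold $\tilde N_j^+$ is finite over the pseudoconvex set $N_j^+$. So it is Stein, and the images of a compact subset of $\Delta$ under the $f_k$ stay in a compact set. Montel's theorem gives a convergent subsequence.
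\end{proof}

Let $\tilde P\to\tilde B$ be the pull-back of $P$, and let $X\subset\tilde P$ be the preimage of $X_0$.

\begin{theorem}\label{MAIN}
The manifold $X$ is connected, taut and Stein, of dimension $\dim G+2$. The $G$-action on $X$ is free and proper, its universal globalization is $\tilde P$, and $\mathcal O(\tilde P)=\C$.
\end{theorem}

\begin{proof}
The closed subgroup $G$ of $\GC$ acts freely and properly on the principal bundle $\tilde P$. The fibers of $X\to\tilde B$ are non empty and connected. So $X$ is connected, and $X^*=\tilde P$ by Lemma \ref{UNIV}. The map $X\to X_0$ is finite, so $X$ is Stein by Proposition \ref{STEIN}. A holomorphic function on $\tilde P$ satisfies a monic quadratic equation with coefficients in $\mathcal O(P)$. By Proposition \ref{NOFUN} it takes at most two values, hence it is constant.

For tautness we apply Lemma \ref{TAUT}(iii) to $h$. Each component of $X\cap\{h<-1/2\}$ has the form $\{\rho_{\tau_n}<1\}$ in $\Omega\times A_{-1/2}\times\Delta$. The set $X\cap\{h>-1\}$ is the disjoint union of the sets $\{\rho<1\}$ in $\Omega\times\tilde N_j^+$. The ambient manifolds are taut by Lemmas \ref{OMEGA} and \ref{NECK}. So these subsets are taut by Lemmas \ref{TAUT}(ii) and \ref{TWIST}.

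Finally let $f:\Delta\to B$ be holomorphic. On the overlaps of the charts $B_n$ and $N_j$, the coordinates $\zeta$ differ by locally constant factors of modulus one. As $\Delta$ is simply connected, there is a holomorphic function on $\Delta$ which agrees locally with $\zeta\circ f$ up to such a factor. It is bounded by $\sup_A|\zeta|$. By Cauchy's estimates $|(\zeta\circ f)'|$ is bounded on compact subsets of $\Delta$, independently of $f$. In every chart $h$ is the same Lipschitz function of $\zeta\in A$. Hence the functions $h\circ f$ are equicontinuous, as required.
\end{proof}

\section{Applications}

\begin{cor}\label{MAPS}
Let $X$ be as in Theorem \ref{MAIN}. Every $G$-equivariant holomorphic map from $X$ to a holomorphically separable $\GC$-space is constant. If $\GC$ is the universal complexification of $G$, then every finite dimensional $G$-invariant subspace of $\mathcal O(X)$ consists of constants.
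\end{cor}

\begin{proof}
By Lemma \ref{UNIV} such a map extends to $\tilde P$, where all holomorphic functions are constant. For the second statement apply the first to the evaluation map from $X$ to the dual of the subspace, on which $\GC$ acts linearly.
\end{proof}

\begin{theorem}\label{CONVERSE}
For a connected Lie group $G$ with universal complexification $\iota:G\to\GC$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] $G$ is compact.
\item[(ii)] Every Stein $G$-manifold admits an equivariant open embedding into a Stein $\GC$-space.
\item[(iii)] Every taut, Stein manifold with a proper $G$-action admits an injective, equivariant holomorphic map into a Stein $\GC$-space.
\end{itemize}
\end{theorem}

\begin{proof}
Heinzner's theorem (\cite{Hei}) says that (i) implies (ii), and (ii) clearly implies (iii). Assume (iii). By \cite{Wi2}, $G$ is the automorphism group of a complete hyperbolic, Stein manifold. This manifold is taut, and the action is effective and proper. The kernel of $\iota$ acts trivially on every $\GC$-space, so it is trivial. Then $G$ is a closed real form of $\GC$, namely the identity component of the fixed point set of the conjugation (cf.~\cite{Hoc}). If $G$ were non compact, Corollary \ref{MAPS} would contradict (iii).
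\end{proof}

We end with the case of flows.

\begin{cor}\label{FLOWS}
Let $X$ be the taut, Stein threefold given by Theorem \ref{MAIN} for $\R\subset\C$.
\begin{itemize}
\item[(i)] For every $n\ge3$, the product $X\times\Delta^{n-3}$ is a taut, Stein manifold with a proper $\R$-action whose universal globalization is not Stein.
\item[(ii)] Let $f\in\mathcal O(X)$ satisfy $|f(t\cdot p)|\le e^{c(1+|t|)}$ for all $t\in\R$, with $c$ locally independent of $p$. Then $f$ is constant. In particular $\mathcal O(X/\Z)=\C$.
\item[(iii)] Let $\R$ act on $\C\times X$ by $t\cdot(\lambda,p)=(\lambda-t,t\cdot p)$. Then every holomorphic function on the bundle $(\C\times X)/\Z\to\C/\Z\cong\C^*$, whose fiber is $X$, comes from the base.
\end{itemize}
\end{cor}

\begin{proof}
(i) By Lemma \ref{UNIV} the globalization is $X^*\times\Delta^{n-3}$.

For (ii) and (iii) consider the surjective submersion $\C\times X\to X^*$, $(\lambda,p)\mapsto\lambda\cdot p$. Its fibers are connected strips on which $\R$ acts by translations. So an $\R$-invariant holomorphic function on $\C\times X$ descends to $X^*$ and is constant.

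In the situation of (ii), this applies for every $\sigma>0$ to
$$F_\sigma(\lambda,p)=\sqrt{\sigma/\pi}\int_\R f(t\cdot p)\,e^{-\sigma(t-\lambda)^2}\,dt .$$
Since $F_\sigma(0,\cdot)\to f$ as $\sigma\to\infty$, the function $f$ is constant.

For (iii), expand a holomorphic function in a Fourier series with respect to the action of $\R/\Z$. Each term is the product of some $e^{2\pi ik\lambda}$ with an $\R$-invariant function, so it depends on $\lambda$ only.
\end{proof}

\end{document}
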